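\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A simple succinct data structure for equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Suppose that the elements of a partitioned $n$ element set may be labeled, in any one-to-one way, by the integers $1$ to $n$. Lewenstein, Munro and Raman proved that $\Theta(\sqrt n)$ bits are necessary and sufficient to decide from two labels whether their elements share a class. Their queries take $O(\lg n)$ time, or constant time with $O(\sqrt n\lg n)$ bits. Later work achieved $O(\sqrt n)$ bits and constant time together.

We give a short, self-contained proof of the theorem in this strongest form. It has two steps.
\begin{itemize}
\item We cut the diagram of the partition into $O(\sqrt n/\lg n)$ pieces, each a rectangle or one of a few small shapes.
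\item We distribute the labels among the pieces by Walker's alias method.
\end{itemize}
The class of a label is then found with at most three array accesses. There is no predecessor search, no rank or select structure, and no computation of square roots.
\end{abstract}

\section{Introduction and Motivation}

We are given a set of $n$ elements divided into equivalence classes. We have to give the elements distinct labels from $\{1,\ldots,n\}$ and build a small data structure for the \emph{equivalence query}: do two given labels belong to the same class? The labeling is ours to choose, and the map from elements to labels is not stored. Connectivity in a graph whose vertices may be renumbered is the standard example.

The main result of Lewenstein, Munro and Raman~\cite[Theorem 3]{LMR} is that $\Theta(\sqrt n)$ bits are necessary and sufficient for this problem, with queries answered in $O(\lg n)$ time.\footnote{Throughout, $\lg$ is the logarithm to base $2$, and $n\ge 2$.} They also obtain $O(\lg\lg n)$ time with $O(\sqrt n\lg n/\lg\lg n)$ bits, and constant time with $O(\sqrt n\lg n)$ bits~\cite[Theorems 4 and 5]{LMR}. All three structures give consecutive labels to the classes of one size, so that a query becomes a predecessor search among partial sums. The searches rely on select structures, y-fast tries, or a special index addressed by integer square roots. El-Zein, Munro and Raman~\cite{EMR} subsequently obtained $O(\sqrt n)$ bits with constant time; see also the thesis~\cite{thesis} and the journal version~\cite{ELMRC}. As we recall their construction (we did not have its full text at hand), it keeps this labeling and adds further machinery to find predecessors and partial sums in constant time.

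Our contribution is a simpler proof of this last bound, which implies all three of the earlier ones. We choose the labels so that there is nothing to search for. The tool is the alias method of Walker~\cite{Walker} for sampling from a discrete distribution, in an integer form close to that of Knuth~\cite[Section 3.4.1]{Knuth}. In Section~\ref{alias} it gives constant time with $O(\sqrt n\lg n)$ bits immediately. In Section~\ref{optimal} we save the factor $\lg n$ by handling many class sizes with one record.

The other ingredients also have precedents. Sharing look-up tables among small pieces is the classical `Four Russians' technique. Lemma~\ref{product} plays the role of~\cite[Lemma 1]{LMR}. Essentially the same inequality, applied as here to a code for the gaps and multiplicities of an integer partition, appears in Hajiaghayi and Mittal~\cite[Appendix A.3]{HM}. We have not seen the alias method, or the cutting of Section~\ref{optimal}, used for this problem. Every fact that we need is proved below.

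As in~\cite{LMR}, the model is the word RAM with $\Omega(\lg n)$ bit words and constant time multiplication and shifts. All time bounds are worst case, and all space bounds include the look-up tables.

\section{Succinct Data Structures}
\label{sds}

We begin with the lower bound, for which a crude count is enough. Let $t=\lfloor\sqrt n\rfloor$. For each $S\subseteq\{2,\ldots,t\}$, form one class of each size in $S$. This uses at most $t^2\le n$ elements; make the others singletons. Whatever the labeling, the answers to all queries determine the class sizes, and hence $S$. So these $2^{t-1}$ partitions need different representations, and one of them takes $\Omega(\sqrt n)$ bits.

For the upper bound we use the labels $0$ to $n-1$. Number the classes $0,1,2,\ldots$ in non-decreasing order of size, and draw them in this order as left-aligned rows of elements. We will compute from a label the number of its class. Comparing two such numbers answers an equivalence query.

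Let $s_1<\cdots<s_k$ be the sizes that occur. The $n_i$ classes of size $s_i$ form \emph{group} $i$. Put $s_0=0$ and $\delta_i=s_i-s_{i-1}$. Since $s_i\ge i$ and $n_i\ge1$,
\begin{equation}
\label{sums}
\sum_{i=1}^k i\,n_i\le\sum_{i=1}^k s_in_i=n
\qquad\text{and}\qquad
\sum_{i=1}^k (k+1-i)\,\delta_i=\sum_{i=1}^k s_i\le n .
\end{equation}
In particular $k\le\sqrt{2n}$.

\subsection{Assigning the labels}
\label{alias}

The following lemma is the alias method, used to assign labels instead of drawing samples. Positions in a list are counted from $0$.

\begin{lemma}
\label{lists}
Let $n$ elements be divided among $m$ nonempty lists. They can be given distinct labels from $\{0,\ldots,n-1\}$ so that, using $O(m\lg n)$ bits, the list and the position of an element can be found from its label in constant time.
\end{lemma}

\begin{proof}
Regard the label $x$ as slot $\lfloor x/m\rfloor$ of bucket $x\bmod m$. The sizes of the $m$ buckets differ by at most one. We fill the buckets one at a time, keeping two invariants. First, the remaining lists and the unfilled buckets are equal in number and in total size. Second, each remaining list is a (possibly empty) prefix of an original list.

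Let $\mu$ be the average size of the remaining lists, and so also of the unfilled buckets. The size $b$ of the next bucket is $\lfloor\mu\rfloor$ or $\lceil\mu\rceil$. Hence a shortest remaining list $S$ and a longest one $L$ satisfy $|S|\le b\le|L|$. Put $S$ in the first $|S|$ slots and discard it. If $|S|<b$, then $L\ne S$, and we move the last $b-|S|$ elements of $L$, in order, to the other slots. Both invariants are preserved.

For this bucket, record the indices of $S$ and $L$, the length $u=|S|$, and the new length $v$ of $L$. Then slot $y$ holds position $y$ of $S$ if $y<u$, and position $v+y-u$ of $L$ otherwise. \qed
\end{proof}

Consider a rectangle in our drawing, with $h$ rows, the first of which is class $f$. If we list its elements column by column, then position $z$ belongs to class $f+(z\bmod h)$. Each group is such a rectangle. So applying Lemma~\ref{lists} to the $k\le\sqrt{2n}$ groups, and storing $f$ and $h$ for each, already gives constant time with $O(\sqrt n\lg n)$ bits.

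\subsection{Reducing the space to $O(\sqrt n)$ bits}
\label{optimal}

It remains to make do with $O(\sqrt n/\lg n)$ lists. We first show that the numbers $\delta_i$ and $n_i$ have few bits in total.

\begin{lemma}
\label{product}
If $x_1,\ldots,x_k>0$ and $\sum_{i} i\,x_i\le n$, then $\prod_{i}2x_i\le e^{2\sqrt{2n}}$.
\end{lemma}

\begin{proof}
The inequality of arithmetic and geometric means for the numbers $2ix_i$ gives $k!\prod_i 2x_i\le(2n/k)^k\le(2n)^k/k!$. So $\prod_i 2x_i\le\bigl((\sqrt{2n})^k/k!\bigr)^2$, and the quantity being squared is one term of the series for $e^{\sqrt{2n}}$. \qed
\end{proof}

The Elias code~\cite{Elias} of a positive integer $x$ consists of $\lfloor\lg x\rfloor$ zeros followed by $x$ in binary. It is prefix-free and has at most $2\lg(2x)$ bits. Encode group $i$ by the code of $\delta_i$ followed by that of $n_i$, and let $Z$ be the concatenation of these for $i=1$ to $k$. By~(\ref{sums}), Lemma~\ref{product} applies to $n_1,\ldots,n_k$ and to $\delta_k,\ldots,\delta_1$. Therefore
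\[
|Z|\;\le\;2\lg\prod_i 2\delta_i+2\lg\prod_i 2n_i\;=\;O(\sqrt n).
\]
The string $Z$ is not stored. It only tells us where to cut.

\medskip\noindent
{\bf Cutting the diagram.}
Let $\ell=\lceil(\lg n)/8\rceil$, and mark every $\ell$-th bit of $Z$, starting with the first. Call a group a \emph{leader} if its code contains a marked bit. A \emph{run} consists of a leader $a$ and all the groups $a+1,\ldots,b$ that follow it before the next leader (there may be none). Group $1$ is a leader, so every group lies in one run. There are at most $\lceil|Z|/\ell\rceil=O(\sqrt n/\lg n)$ runs.

Cut each run into two \emph{pieces}.
\begin{itemize}
\item Its \emph{rectangle} consists of the first $s_a$ elements of every class in the run.
\item Its \emph{staircase} is the rest. For each $i$ with $a<i\le b$, it has $n_i$ rows of length $\delta_{a+1}+\cdots+\delta_i$. An empty staircase is dropped.
\end{itemize}
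The rows of a piece come from consecutive classes. For example, a run with class sizes $5,5,6,8$ has a $4\times5$ rectangle and a staircase with rows of lengths $1$ and $3$. A run with sizes $100,101,103$ has a staircase of the same shape.

\begin{lemma}
\label{shapes}
The staircases have fewer than $2^\ell$ different shapes, and each has fewer than $\ell^24^\ell$ elements.
\end{lemma}

\begin{proof}
The codes of groups $a+1,\ldots,b$ form a substring of $Z$ without a marked bit, and so of length less than $\ell$. There are fewer than $2^\ell$ such strings. The string determines $\delta_i$ and $n_i$ for $a<i\le b$, and hence the shape. It encodes fewer than $\ell$ numbers, each less than $2^\ell$. So the height $\sum_{a<i\le b}n_i$ and the width $\sum_{a<i\le b}\delta_i$ of the staircase are both less than $\ell2^\ell$. \qed
\end{proof}

List the elements of every piece column by column. The data structure has three parts.
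\begin{enumerate}
\item The structure of Lemma~\ref{lists} for these $m=O(\sqrt n/\lg n)$ lists. This also fixes the labels.
\item One table $T$ for each staircase shape that occurs. The entry $T[z]$ is the row of the shape, counted from $0$, that contains position $z$.
\item One record for each piece. It holds the number $f$ of the class in the first row, a bit for the type of the piece, and either the height $h$ of the rectangle or the address of the table $T$ of the staircase.
\end{enumerate}
The first and third parts take $O(m\lg n)=O(\sqrt n)$ bits. By Lemma~\ref{shapes}, the tables have fewer than $\ell^28^\ell$ entries in all, and so take $O(n^{3/8}\lg^3n)=o(\sqrt n)$ bits.

\medskip\noindent
{\bf Answering a query.}
Given a label, use Lemma~\ref{lists} to find its piece and its position $z$ in that piece. The number of its class is
\[
f+(z\bmod h)\quad\text{for a rectangle,}\qquad\qquad f+T[z]\quad\text{for a staircase.}
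\]

No division instruction is needed, by the usual device of storing reciprocals~\cite{GM}. We only divide integers $0\le z<n$ by divisors $d\le n$ that are known in advance, namely $m$ and the heights. Let $p=2\lceil\lg n\rceil$, and store the $O(\lg n)$ bit number $q=\lceil2^p/d\rceil$ with each divisor $d$. Then $0\le zq/2^p-z/d<1/n\le1/d$, so $\lfloor z/d\rfloor=\lfloor zq/2^p\rfloor$. Together with the lower bound at the start of this section, this proves

\begin{theorem}
For every partition of an $n$ element set into equivalence classes, there are a one-to-one labeling of the elements by $\{1,\ldots,n\}$ and a data structure of $O(\sqrt n)$ bits that answers equivalence queries in constant time. Any representation that supports these queries needs $\Omega(\sqrt n)$ bits in the worst case.
\end{theorem}

\section{Conclusions}

The optimal bounds for equivalence queries follow from two facts: the diagram of a partition splits into $O(\sqrt n/\lg n)$ easily described pieces, and the alias method locates a label among the pieces without searching. Apart from a few global constants, finding the class of a label reads one bucket record, one piece record and at most one table entry.

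The labels of a class are in general not consecutive in our structure. The problem does not ask for this, and giving it up is what removes the predecessor search. We have treated the static problem with $n$ labels; the results of~\cite{LMR} on labeling schemes without auxiliary space and on unions are separate, and we have not revisited them.

\end{document}
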